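# Pencils of hypertori and the first resonance variety of toric arrangements

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a component of the first resonance variety of a toric arrangement either comes from a family of parallel hypertori or has dimension at most three, and we classify the latter components in dimension three. This determines the corank of the fundamental group of the complement. For centered arrangements, and more generally when the equations of the hypertori generate a torsion-free group, we determine all components in terms of the root systems $A_2$, $A_3$ and $D_4$.

## 1. Introduction

The first resonance variety of a space consists of the classes in $H^1$ that annihilate a class not proportional to them. Falk [Fal97] introduced it as an invariant of complements of hyperplane arrangements, where it has been studied intensively. By work of Libgober and Yuzvinsky [LY00] and of Falk and Yuzvinsky [FY07], its components correspond to pencils of hypersurfaces with at least three fibres that are unions of hyperplanes. A component that does not come from a single flat of codimension two has dimension at most three [PY08, Yuz09]. The two-dimensional components can involve arbitrarily many hyperplanes, and no classification of them is known.

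For toric arrangements the cohomology ring of the complement is well understood [DP05, CDDMP20], but its resonance has only been computed in special cases. Pagaria [Pag19] used it to distinguish particular arrangements. Cohen and Lee [CL26] recently determined it for the toric arrangements of type C and their discriminantal versions, and deduced the corank of the corresponding fundamental groups. To our knowledge, neither a general bound on the components nor a general classification has been given.

Here we address both problems. Every maximal family of parallel hypertori gives a component, which we call *local*. For an arbitrary toric arrangement we prove that all other components have dimension two or three. Those of dimension three are exactly the pull-backs of one pencil, supported on the arrangement of type $B_2=C_2$, which already appears in [CL26]. It follows that the corank of the fundamental group is always one more than the largest number of parallel hypertori.

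We then find all components when the monomials defining the hypertori generate a torsion-free group. This holds for every centered arrangement of connected hypertori, and in particular for every root system in its adjoint torus. In contrast with the case of hyperplanes, the answer is a short list. Each non-local component comes from a linear image of $A_2$, $A_3$ or $D_4$, and so involves at most twelve hypertori. The identity behind the type $D_4$ is the trigonometric case of Weierstrass' three-term relation (see [Koo14]). When torsion is present, we do not classify the non-local components of dimension two.

Section 2 fixes notation and recalls the passage from resonance to pencils. In Section 3 we treat pencils with at least four fibres in the arrangement. The tool is an Euler characteristic count on a real torus, in the tradition of Melchior [Mel41] and of the non-existence of real 4-nets (see [TY15]). In Section 4 we treat pencils with three such fibres by restricting them to one hypertorus at a time. There we use the translation of vanishing line sums into divisibility by binomials, which is familiar from discrete tomography [HT01]. Section 5 contains the main theorems and ends with the example of $G_2$.

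## 2. Toric arrangements

We collect what we need about toric arrangements and their resonance. We refer to [DP05] for background on §2.1 and to [DPS09] for §2.2.

### 2.1. Hypertori and monomials

Let $T=\operatorname{Hom}(\Lambda,\mathbb C^*)$ be a complex torus of positive dimension. A *hypertorus* is a level set of a primitive character, so hypertori are connected. Two hypertori are *parallel* if they are level sets of the same character. Distinct parallel hypertori are disjoint, and non-parallel ones meet. A *toric arrangement* is a finite set $\mathcal A$ of hypertori. We write $M=T\setminus\bigcup\mathcal A$ for its complement and $p(\mathcal A)$ for the largest number of pairwise parallel members of $\mathcal A$.

A *monomial* is a function $c\chi$ with $c\in\mathbb C^*$ and $\chi\in\Lambda$. We write the group of monomials additively. For an element $m$ of this group, $e^m$ denotes the corresponding function and $\pi(m)\in\Lambda$ its character. We call $m$ *constant* if $\pi(m)=0$. Two non-constant elements are *parallel* if their characters are proportional. Every hypertorus $H$ is the set $\{e^{m_H}=1\}$ for an element $m_H$ with primitive character, and $m_H$ is unique up to sign.

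**Definition 2.1.1.** Let $\Gamma$ be the group generated by the $m_H$ with $H\in\mathcal A$. We call $\mathcal A$ *torsion-free* if $\Gamma$ is torsion-free, that is, if $\Gamma$ contains no root of unity other than $1$.

**Remark 2.1.2.** If $\mathcal A$ is *centered*, meaning that its members have a common point, then $\Gamma$ contains no non-trivial constant and $\mathcal A$ is torsion-free. The same conclusion holds if all hypertori have equations $\chi=c$ with $c$ real and positive. On the other hand, suppose that $\pi(m)$ is non-zero and not primitive. Then a torsion-free arrangement cannot contain all components of $\{e^m=1\}$, because their equations differ by roots of unity.

### 2.2. Resonance and pencils

We identify $H^1(M;\mathbb C)$ with the span of the forms $\operatorname{dlog}u$, where $u$ ranges over the units of $\mathbb C[M]$. The *first resonance variety* is
$$\mathcal R^1(\mathcal A)=\{\alpha\in H^1(M;\mathbb C)\mid \alpha\beta=0\text{ for some }\beta\notin\mathbb C\alpha\}.$$
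By a *component* we always mean an irreducible component of positive dimension.

**Definition 2.2.1.** A *pencil* of $\mathcal A$ is a surjective morphism $f:M\to\mathbb P^1\setminus\{t_1,\dots,t_k\}$ with $k\ge3$ and with connected general fibre. We let $V_f\subseteq H^1(M;\mathbb C)$ be the image of $f^*$. It has dimension $k-1$.

**Proposition 2.2.2** ([Ara97], [DPS09, Theorem C]). *The components of $\mathcal R^1(\mathcal A)$ are the subspaces $V_f$, where $f$ ranges over the pencils of $\mathcal A$.*

The cited results hold for smooth quasi-projective varieties with 1-formal fundamental group, and for maps onto arbitrary curves of negative Euler characteristic. They apply here because $M$ is formal [Dup16]. The curves have genus zero because $M$ is rational.

A subspace of dimension at least two on which the product vanishes lies in $\mathcal R^1(\mathcal A)$. It therefore lies in one of the $V_f$.

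Write a pencil as $f=P/Q$ with coprime Laurent polynomials $P,Q$. Let $F_i=P-t_iQ$, or $F_i=Q$ if $t_i=\infty$. The $F_i$ are pairwise coprime, any two of them span the same two-dimensional space, and $V_f$ is spanned by the forms $\operatorname{dlog}(F_i/F_j)$. Since $f$ omits the value $t_i$, the zero set of $F_i$ is a union of members of $\mathcal A$. We say that these hypertori have *colour* $i$. We will use two facts constantly.

* **(P1)** A point that lies on hypertori of two different colours lies on a hypertorus of every colour.
* **(P2)** If $i,j,l$ are distinct, then $F_i/F_j$ restricts to a non-zero constant on every hypertorus of colour $l$.

### 2.3. Local pencils

Suppose that $\mathcal A$ contains exactly $m\geq1$ level sets $\{\chi=c_1\},\dots,\{\chi=c_m\}$ of a primitive character $\chi$. Then $\chi:M\to\mathbb C^*\setminus\{c_1,\dots,c_m\}$ is a pencil, and $V_\chi$ has dimension $m+1$. We call these pencils and these components *local*. A pencil that is a function of a single character is local up to a Möbius transformation, since its general fibre is connected.

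**Lemma 2.3.1.** *In a non-local pencil every colour occurs. Moreover, for any two colours there are two non-parallel hypertori, one of each colour.*

*Proof.* We first show that the hypertori of colours 1 and 2 cannot all be level sets of one primitive character $\chi$. Suppose that they are. Then $F_1/F_2=\mu\, r(\chi)$, with $\mu$ a monomial and $r$ a rational function.

Assume that some hypertorus $H$ has colour 3, and apply (P2).

* If $H$ is a level set of $\chi$, then $\mu$ is constant on $H$. So $\mu$ is a constant times a power of $\chi$.
* Otherwise $\chi(H)=\mathbb C^*$, so $r$ has no zeros or poles in $\mathbb C^*$. Then $F_1/F_2$ is a monomial.

In both cases the pencil is local. If colour 3 does not occur but colour 2 does, the same argument applies to $F_1/F_3$. If neither occurs, $F_2/F_3$ is a monomial. So in all cases we reach a contradiction.

Thus any two colours together contain two non-parallel hypertori. If colour 3 did not occur, each of the colours 1 and 2 would contain such a pair. Some hypertorus of colour 1 would then meet one of colour 2, contradicting (P1). Hence all colours occur, and the second claim follows. $\square$

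## 3. Pencils with at least four colours

### 3.1. The pencil of type $B_2$

Consider the polynomials
$$G_1=(1-x)(1+y),\quad G_2=(1+x)(1-y),\quad G_3=x-y,\quad G_4=1-xy .$$
They satisfy $G_2-G_1=2G_3$ and $G_1+G_2=2G_4$, so they span a two-dimensional space. Setting $x=e^{2\pi i s}$ and $y=e^{2\pi it}$, their zero sets become four families of lines in the $(s,t)$-plane:

1. $s\in\mathbb Z$ or $t\in\frac12+\mathbb Z$;
2. $s\in\frac12+\mathbb Z$ or $t\in\mathbb Z$;
3. $s-t\in\mathbb Z$;
4. $s+t\in\mathbb Z$.

We call this coloured family of lines the *standard configuration*. Its colour-preserving translations are those with $(s,t)\in\mathbb Z^2$.

### 3.2. Coloured geodesics

Consider finitely many distinct closed geodesics on a flat two-dimensional torus $S$, each carrying one of $k$ colours. Call a point *mixed* if it lies on geodesics of at least two colours.

**Proposition 3.2.1.** *Let $k\ge4$. Assume that there is a mixed point, and that every mixed point lies on geodesics of all $k$ colours. Then $k=4$. Up to renaming the colours, the lift of the configuration to the plane is an affine image of the standard configuration.*

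*Proof.* Distinct geodesics through one point are not parallel. Hence every geodesic meets one of another colour, and so contains a mixed point. The mixed points cut the geodesics into open *segments*. A *node* is a non-mixed point where two or more segments cross; these segments all have the same colour.

The *faces* are the components of the complement of the geodesics. They lift to bounded convex polygons. We call a face *mixed* if its sides do not all have the same colour.

*Step 1: corners, arcs and clusters.* A *corner* is a sector of a mixed face at a mixed point. Let $c(P)$ be the number of corners at the mixed point $P$. The colour changes at least $2k$ times as we turn once around $P$. Therefore $c(P)\ge 2k\geq 8$.

The boundary of a mixed face has $r\ge2$ corners, which cut it into $r$ *arcs*. An arc is *bent* if it contains a vertex of the face, which is then a node. Otherwise it is *straight*.

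Remove from $S$ all mixed points and all open mixed faces. We call the components of what remains *clusters*. A cluster is a union of segments of one colour and of faces bounded by that colour only.

In a small punctured disc around $P$, the $c(P)$ corners alternate with $c(P)$ pieces of clusters. We call these pieces *ends*. Let $e(K)$ be the number of ends of the cluster $K$. Every arc lies in a cluster, has two extremities, and starts and finishes on a side of an end. Every end has two sides. So $K$ contains exactly $e(K)$ arcs.

Let $K^\circ$ be obtained from $K$ by deleting small open discs around the mixed points. It is a connected compact proper subpolyhedron of $S$, so $\chi(K^\circ)\le1$. If $\chi(K^\circ)=1$, then $H_1(K^\circ;\mathbb Q)=0$ and $K$ lifts homeomorphically to the plane. In that case $e(K)\ge2$, because a segment in the plane has two distinct endpoints. If $K$ moreover contains a node, then $e(K)\ge4$, because two crossing segments have four distinct endpoints.

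Give every arc of $K$ the weight $\chi(K^\circ)/e(K)-1$. We have just shown that every arc has weight at most $-\frac12$, and every bent arc has weight at most $-\frac34$.

*Step 2: the count.* The Euler characteristic with compact supports of $K$ is $\chi(K^\circ)-e(K)$. This is the total weight of the arcs of $K$. The torus is the disjoint union of the mixed points, the clusters and the open mixed faces. Hence
$$0=\chi(S)=\sum_{F\text{ mixed face}}\Big(1+\sum_{\text{corners of }F}\frac1{c(P)}+\sum_{\text{arcs of }F}\text{weight}\Big).$$
A face with $r\ge3$ corners contributes at most $1+\frac r8-\frac r2<0$. A face with two corners has a bent arc, since it has at least three vertices. It contributes at most $1+\frac14-\frac12-\frac34=0$.

So all contributions vanish, and we draw three conclusions.

* Every mixed point has $c(P)=8$, and thus $k=4$.
* Every cluster lifts to the plane and has two or four ends.
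* Every mixed face has one straight arc, in a cluster with two ends, and one bent arc, in a cluster with four ends.

*Step 3: the tiling.* From now on we work in the plane. In a cluster with two ends, all segments join the same two points. Such a cluster is therefore a single segment.

A cluster with four ends contains a node. So it contains the two diagonals of a convex quadrilateral, and its ends lie at the four vertices. Any other segment of the cluster is a side of this quadrilateral, and the cluster lies inside the closed quadrilateral. Such a side would be a straight arc of the face on its outer side. This is impossible, since all arcs of the cluster are bent. So the cluster consists of the two diagonals only.

It follows that every face is a mixed triangle. The four triangles around a node form a convex quadrilateral whose sides contain no nodes, and these quadrilaterals tile the plane. Exactly eight half-lines leave each mixed point, and they are alternately sides and diagonals. In particular, each line consists only of sides or only of diagonals.

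The four lines through a mixed point have four different colours. Say that at some mixed point the diagonal lines have colours 1 and 2. The two diagonals of a quadrilateral have the same colour, so two quadrilaterals that share a side have diagonals of different colours. Passing along sides, we see that the diagonal lines have colours 1 and 2 at every mixed point. The quadrilaterals are thus coloured 1 and 2 like a chessboard, and the sides have colours 3 and 4.

Two lines of colour 3 meet neither at a node nor at a mixed point, so they are parallel. The same holds for colour 4. In suitable affine coordinates, the quadrilaterals are then the rectangles of a grid with widths $u_i$ and heights $w_j$. The diagonals continue straight through the vertices, which gives
$$\frac{u_{i+1}}{u_i}=\frac{w_{j+1}}{w_j}=\frac{w_j}{w_{j+1}}\qquad\text{for all }i,j.$$
So the grid is regular. This is the standard configuration, in the coordinates $s-t$ and $s+t$. $\square$

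### 3.3. From the real torus to the complex torus

**Proposition 3.3.1.** *Let $f$ be a non-local pencil with $k\ge4$. Then $k=4$, and there are monomials $x,y$ with linearly independent characters with the following properties. After renumbering, the zero set of $F_i$ is that of $G_i(x,y)$. Moreover, $f$ is a Möbius transform of $G_1(x,y)/G_2(x,y)$.*

*Proof.* The groups $\mathbb C^*$ and $S^1$ are divisible, with torsion subgroup $\mathbb Q/\mathbb Z$ and the same torsion-free rank. So there is an isomorphism of abstract groups $\sigma:\mathbb C^*\to S^1$, and it satisfies $\sigma(-1)=-1$. It induces a bijection from $T$ to the compact torus $T_c=\operatorname{Hom}(\Lambda,S^1)$ that sends $\{\chi=c\}$ to $\{\chi=\sigma(c)\}$. We obtain a coloured family of real hypertori in $T_c$ that satisfies (P1) and the conclusion of Lemma 2.3.1.

Choose a homomorphism $\Lambda\to\mathbb Z^2$ that sends the characters of non-parallel coloured hypertori to linearly independent vectors. Pull the family back along the induced map $(S^1)^2\to T_c$. Proposition 3.2.1 applies to the result. Hence $k=4$, and the coloured hypertori have exactly four directions.

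Let $L\subseteq T_c$ be a component of the intersection of two non-parallel hypertori of different colours. It is a coset of a subtorus of codimension two. By (P1), it is covered by the hypertori of any given colour, so it is contained in one of them. The four hypertori found in this way are pairwise non-parallel, so they realize all four directions. Their characters lie in the rank two lattice $\Lambda'$ of characters that are constant on $L$.

The whole family is therefore pulled back from the two-dimensional torus $\operatorname{Hom}(\Lambda',S^1)$, and we apply Proposition 3.2.1 there. The deck transformations of its universal cover preserve the colours, so they change $s$ and $t$ by integers. Thus $e^{2\pi is}$ and $e^{2\pi it}$ are constant multiples of independent characters. Going back through $\sigma$, we obtain monomials $x,y$ on $T$ such that $F_i$ and $G_i=G_i(x,y)$ have the same zero set.

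The divisors of the $G_i$ are reduced. Through a mixed point there passes exactly one hypertorus of each colour. The lowest order terms of the $F_i$ at that point are powers of four pairwise independent linear forms. Since any three of the $F_i$ are linearly dependent, the four exponents agree. Every hypertorus of colour 3 meets every hypertorus of another colour, so all multiplicities have a common value $d$.

Hence $F_1/F_2=\mu\,(G_1/G_2)^d$ for some monomial $\mu$. By (P2), $\mu$ is constant on hypertori of colours 3 and 4. These are not parallel, so $\mu$ is constant. Finally $d=1$, because the general fibre of $f$ is connected. $\square$

## 4. Pencils with three colours

Throughout this section $\mathcal A$ is torsion-free and $f$ is a non-local pencil with $k=3$. We rename and rescale the $F_i$ so that
$$F_A+F_B+F_C=0 .$$
Here $A$ is the multiset of the elements $m_H$ for the hypertori $H$ of the first colour, counted with their multiplicity in $F_A$. So $F_A$ is a monomial times $\prod_{a\in A}(1-e^a)$. The multisets $B$ and $C$ are defined in the same way. Elements are taken up to sign, and no element belongs to two of the three multisets.

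The results of §4.1, and Lemma 4.2.1, hold for any permutation of $A$, $B$ and $C$. We write $[m]$ for the basis elements of the group ring $\mathbb Z[\Gamma]$.

### 4.1. Restriction to a hypertorus

**Lemma 4.1.1.** *Let $m_1,\dots,m_r$, with $r\geq1$, be non-constant elements of a finitely generated torsion-free group of monomials on a torus. Assume $m_i\ne\pm m_j$ for $i\neq j$. Then there are an index $j$ and a component of $\{e^{m_j}=1\}$ that is contained in no $\{e^{m_i}=1\}$ with $i\ne j$.*

*Proof.* Let $\mathbb Zm_0$ be the maximal cyclic subgroup containing $m_1$. Among the $m_i$ lying in it, choose $m_j=d\,m_0$ with $|d|$ maximal. Let $\zeta$ be a root of unity of order $|d|$, and let $Z$ be a component of $\{e^{m_0}=\zeta\}$.

Suppose that $e^{m_i}=1$ on $Z$. Then $m_i$ is parallel to $m_0$, so $a\,m_i-b\,m_0$ is constant for some integers $a\ne0$ and $b$. Its value on $Z$ is a root of unity, so $a\,m_i=b\,m_0$. Hence $m_i=d'm_0$ for an integer $d'\ne 0$. Since $\zeta^{d'}=1$, the integer $d$ divides $d'$, and so $i=j$. $\square$

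For $w\in C$ we set
$$R_w=\sum_{a\in A,\ a\nparallel w}\big([a]+[-a]\big)-\sum_{b\in B,\ b\nparallel w}\big([b]+[-b]\big)\in\mathbb Z[\Gamma].$$
This element depends only on the direction of $w$.

**Proposition 4.1.2.** *The element $R_w$ is divisible by $\prod(1-[w'])$, where $w'$ ranges over the elements of $C$ parallel to $w$, with multiplicity.*

*Proof.* Since $\pi(w)$ is primitive, the group $\Gamma/\mathbb Zw$ is torsion-free. Restriction identifies it with a group of monomials on $H=\{e^w=1\}$. In particular, $1-[w]$ is a prime element of the factorial ring $\mathbb Z[\Gamma]$, and different hypertori give non-associate primes. It is therefore enough to show that $(1-[w])^d$ divides $R_w$, where $d$ is the multiplicity of $w$ in $C$.

Choose a homomorphism $\ell:\Gamma\to\mathbb Z$ that factors through $\pi$ and has $\ell(w)=1$. Let $\partial$ be the invariant vector field with $\partial e^m=\ell(m)e^m$. Write $R_w=\sum\rho_m[m]$. For a class $\kappa\in\Gamma/\mathbb Zw$ that is non-constant on $H$, put
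$$n_i(\kappa)=\sum_{m\in\kappa}\rho_m\,\ell(m)^i .$$
Only such classes meet the support of $R_w$. So the required divisibility says exactly that $n_i(\kappa)=0$ for all $\kappa$ and all $0\le i<d$.

The function $u=F_A/F_B$ equals $-1$ to order $d$ along $H$. In the following formulas, $\kappa$ runs over one representative of each pair of opposite classes.

The restriction of $u$ to $H$ is a monomial times $\prod_\kappa(1-e^\kappa)^{n_0(\kappa)}$, and it is constant. If some $n_0(\kappa)$ were non-zero, Lemma 4.1.1 would produce a zero or a pole. So all $n_0(\kappa)$ vanish.

For $1\le i<d$, the function $\partial^i\log u$ vanishes on $H$. Its restriction to $H$ is a constant plus
$$\sum_\kappa n_i(\kappa)\,\varphi_i(e^\kappa),\qquad\text{where }\ \varphi_i(z)=\Big(z\frac d{dz}\Big)^i\log(1-z).$$
The rational function $\varphi_i$ has a pole at $1$ and no other pole in $\mathbb C^*$. By Lemma 4.1.1 again, all $n_i(\kappa)$ vanish. $\square$

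Reducing $R_w$ modulo $1-[w]$ gives the following.

**Corollary 4.1.3.** *Let $w\in C$. There is a bijection between the elements of $A$ not parallel to $w$ and the elements of $B$ not parallel to $w$, under which corresponding elements satisfy $a\equiv\pm b$ modulo $\mathbb Zw$.*

### 4.2. An extremal element

Fix an injective homomorphism $\xi:\Lambda\to\mathbb R$, and write $\xi(m)$ for $\xi(\pi(m))$. Choose the signs of the elements of $A$, $B$ and $C$ so that $\xi$ is positive on them. Let $h$ be the maximum of $\xi$ on $A\cup B\cup C$.

**Lemma 4.2.1.** *We have $\sum_{w\in C}\xi(w)\le2h$.*

*Proof.* Choose $\eta:\Lambda\to\mathbb R$ such that $(\xi,\eta)$ sends non-parallel elements of $A\cup B\cup C$ to independent vectors of $\mathbb R^2$. Let $\Pi$ be the convex hull of the image of $\pm A\cup\pm B$. By Lemma 2.3.1, this centrally symmetric polygon has non-empty interior.

Fix $w\in C$. Let $\lambda$ be a non-zero linear form on $\mathbb R^2$ that vanishes on the image of $w$. It defines a grading of $\mathbb Z[\Gamma]$. The maximum of $\lambda$ on $\Pi$ is positive, and the part of $R_w$ in that degree is non-zero, because $A$ and $B$ have no common element.

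The factors $1-[w']$ in Proposition 4.1.2 are homogeneous of degree zero. So this top part of $R_w$ is divisible by their product. The difference between the largest and the smallest value of $\xi$ on the support is additive under products. Hence $\Pi$ has an edge parallel to $w$ along which $\xi$ varies by at least
$$\sum_{w'\in C,\ w'\parallel w}\xi(w').$$
The same holds for the opposite edge. The total variation of $\xi$ along the boundary of $\Pi$ is at most $4h$. Summing over the directions of $C$ gives the claim. $\square$

**Choice 4.2.2.** Choose an element $v$ with $\xi(v)=h$, and name the colours so that $v\in A$.

All characters involved are primitive and $\xi$ is injective. So an element $m$ of $A\cup B\cup C$ is parallel to $v$ exactly when $\xi(m)=h$. For all other elements, $0<\xi(m)<h$.

**Lemma 4.2.3.**

*(i) The elements of $B$ and of $C$ not parallel to $v$ can be listed as $b_1,\dots,b_r$ and $c_1,\dots,c_r$, with $r\ge1$ and $b_i+c_i=v$.*

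*(ii) Counting multiplicities, $v$ is the only element of $A$ parallel to $v$.*

*Proof.* Corollary 4.1.3 pairs these elements so that $b_i\pm c_i\in\mathbb Zv$, and $r\ge1$ by Lemma 2.3.1. We have $|\xi(b_i-c_i)|<h$ and $b_i\ne c_i$, so the sign is $+$. Then $0<\xi(b_i+c_i)<2h$ gives $b_i+c_i=v$. This proves (i), and it shows that
$$R_v=(1-[-v])\sum_{i=1}^r\big([b_i]-[c_i]\big).$$

Suppose that $a$ is a second element of $A$ parallel to $v$. By Proposition 4.1.2, $1-[a]$ divides the sum on the right. So $b_1-c_j\in\mathbb Za$ for some $j$. Since $|\xi(b_1-c_j)|<h=\xi(a)$, we get $b_1=c_j$, which is impossible. $\square$

We extend the list of pairs $(b_i,c_i)$ as follows. For every $b\in B$ parallel to $v$ we add the pair $(b,v-b)$. For every $c\in C$ parallel to $v$ we add the pair $(v-c,c)$. The new entries $v-b$ and $v-c$ are non-zero constants.

We obtain $N\geq 1$ pairs $(b_i,c_i)$ with $b_i+c_i=v$. The non-constant $b_i$ form $B$, and the non-constant $c_i$ form $C$.

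**Proposition 4.2.4.** *We have $N\le4$. If $N=4$, then $b_1+b_2+b_3+b_4=2v$.*

*Proof.* By Lemma 4.2.1,
$$Nh=\sum_{b\in B}\xi(b)+\sum_{c\in C}\xi(c)\le4h .$$
Suppose that $N=4$. Then $\sum\xi(b_i)=2h$, so $g=\sum b_i-2v$ is constant. We must show that $g=0$.

We first check that $A\neq\{v\}$. Suppose that $A=\{v\}$. The elements $v,b_1,c_1$ are pairwise non-parallel. By Corollary 4.1.3, $c_1$ is the only element of $C$ not parallel to $b_1$, and $b_1$ is the only element of $B$ not parallel to $c_1$. So no element of $B\cup C$ is parallel to $v$, and $\pi(b_i)=\pi(c_1)$ for $i=2,3,4$. As $g$ is constant,
$$\pi(b_1)+3\pi(c_1)=2\pi(v)=2\pi(b_1)+2\pi(c_1).$$
This gives $\pi(b_1)=\pi(c_1)$, a contradiction.

By Lemma 4.2.3(ii), there is therefore an $a\in A$ not parallel to $v$. Consider
$$D=\sum_{i=1}^4\big([b_i]+[-b_i]-[c_i]-[-c_i]\big)=(1-[-v])\sum_{i=1}^4\big([b_i]-[c_i]\big).$$
Every term of $D-R_a$ is constant or parallel to $a$, and $R_a$ vanishes in $\mathbb Z[\Gamma/\mathbb Za]$. So the image of $D$ in $\mathbb Z[\Gamma/\mathbb Za]$ is supported on constants.

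The constants inject into $\Gamma/(\mathbb Za+\mathbb Zv)$, and $D$ vanishes in the group ring of this quotient. Hence $D$ already vanishes in the domain $\mathbb Z[\Gamma/\mathbb Za]$, where $1-[-v]\neq0$. It follows that the multisets $\{b_i\}$ and $\{c_i\}$ agree modulo $\mathbb Za$. Taking sums, we get
$$2g=\sum b_i-\sum c_i\in\mathbb Za .$$
Since $g$ is constant and $\Gamma$ is torsion-free, $g=0$. $\square$

### 4.3. Root patterns

Let $\widetilde T\to T$ be the squaring isogeny. As $\Gamma$ is free, we can choose square roots $e^{m/2}$ on $\widetilde T$ that are multiplicative in $m\in\Gamma$. Put
$$s(m)=e^{m/2}-e^{-m/2}.$$
The form $\operatorname{dlog}s(m)$ descends to $T$. It depends neither on the sign of $m$ nor on the choice of square roots, and it vanishes if $m$ is a non-zero constant.

**Definition 4.3.1.** A *triangle* of $\mathcal A$ is a pair of monomials $x,y$ with independent characters such that each of $x$, $y$ and $x/y$ equals $e^{\pm m_H}$ for some $H\in\mathcal A$. Its subspace of $H^1(M;\mathbb C)$ is spanned by
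$$\operatorname{dlog}\frac{1-x}{1-y}\qquad\text{and}\qquad\operatorname{dlog}\frac{x-y}{1-y}.$$

**Definition 4.3.2.** Let $N\in\{2,4\}$ and let $v,b_1,\dots,b_N\in\Gamma$. If $N=4$, assume that $\sum b_i=2v$. Form the three lists
$$\begin{aligned}
L_1&=(v,\ b_1+b_2-v,\ \dots,\ b_1+b_N-v),\\
L_2&=(b_1,\dots,b_N),\\
L_3&=(v-b_1,\dots,v-b_N).
\end{aligned}$$
They form a *root pattern* of $\mathcal A$ if the following two conditions hold.

1. Every entry is either a non-zero constant or equal to $\pm m_H$ for some $H\in\mathcal A$.
2. The characters of the entries span a lattice of rank at least two.

The *subspace* of the pattern is spanned by $\omega_1-\omega_2$ and $\omega_2-\omega_3$, where $\omega_j=\sum_{m\in L_j}\operatorname{dlog}s(m)$.

**Remark 4.3.3.** Up to sign, the $3N$ entries are the images of the positive roots of $A_3$ (for $N=2$) or of $D_4$ (for $N=4$) under a homomorphism from the root lattice to $\Gamma$.

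* For $A_3$, the elements $v,b_1,b_2$ correspond to $\varepsilon_1-\varepsilon_2$, $\varepsilon_1-\varepsilon_3$ and $\varepsilon_4-\varepsilon_2$.
* For $D_4$, the elements $v,b_1,\dots,b_4$ correspond to $\varepsilon_1+\varepsilon_2$, $\varepsilon_1\pm\varepsilon_3$ and $\varepsilon_2\pm\varepsilon_4$.

Roots in the same list are orthogonal. For roots $\alpha,\beta$ in different lists, one of $\alpha\pm\beta$ is a root.

**Lemma 4.3.4** (Weierstrass' relation). *For any three lists formed as in Definition 4.3.2,*
$$\prod_{m\in L_2}s(m)-\prod_{m\in L_3}s(m)=\prod_{m\in L_1}s(m).$$

*Proof.* Let $X(m)=e^{m/2}+e^{-m/2}$. Then $s(m)s(m')=X(m+m')-X(m-m')$. For $N=2$, both sides of the claim equal $X(b_1+b_2)-X(2v-b_1-b_2)$.

For $N=4$, put $X_1=X(b_1+b_2)$, $X_2=X(b_3+b_4)$, $X_3=X(b_1-b_2)$ and $X_4=X(b_3-b_4)$. The claim becomes
$$(X_1-X_3)(X_2-X_4)-(X_2-X_3)(X_1-X_4)=(X_1-X_2)(X_3-X_4),$$
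which holds identically. $\square$

**Proposition 4.3.5.** *The component $V_f$ is the subspace of a triangle or of a root pattern.*

*Proof.* On $\widetilde T$, write $F_A=\mu_A\prod_{a\in A}s(a)$ with $\mu_A$ a monomial, and similarly for $B$ and $C$.

Let $w\in C$. The preimage of $\{e^w=1\}$ consists of the two hypertori $\{e^{w/2}=\pm1\}$. On each of them, $s(m+jw)=\pm s(m)$ for all integers $j$. By Corollary 4.1.3, the quotient $\prod_A s(a)/\prod_Bs(b)$ is constant there. By (P2), so is $\mu_A/\mu_B$.

Thus either $\mu_A/\mu_B$ is constant, or all elements of $C$ are parallel to its character. The analogous statements hold for $\mu_B/\mu_C$ and $\mu_C/\mu_A$. If exactly one of the three ratios were constant, then all hypertori of two of the colours would be parallel, contradicting Lemma 2.3.1. If two of the ratios are constant, so is the third. This leaves two cases.

*Case 1: none of the ratios is constant.* Then each colour has a single direction, and the three directions are distinct by Lemma 2.3.1. Lemma 4.2.3(ii) gives $A=\{v\}$. Corollary 4.1.3 then gives $B=\{b_1\}$ and $C=\{c_1\}$.

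Put $x=e^{b_1}$, $y=e^{-c_1}$ and $z=x/y=e^v$. Since $F_B/F_C=-1$ on $\{z=1\}$, we have
$$\frac{F_B}{F_C}=-z^j\,\frac{1-x}{1-y}$$
for some integer $j$. So $F_A$ is a monomial times $z^j-1+y(1-z^{j+1})$. This function may vanish only where $z=1$, and the map $(y,z):T\to(\mathbb C^*)^2$ is surjective. This forces $j=0$ or $j=-1$. Accordingly, $V_f$ is the subspace of the triangle $(x,y)$ or of the triangle $(x^{-1},y^{-1})$.

*Case 2: all three ratios are constant.* Constant entries only contribute non-zero scalars, so
$$\frac{F_B}{F_C}=\gamma\prod_{i=1}^N\frac{s(b_i)}{s(v-b_i)}$$
for some $\gamma\in\mathbb C^*$. On $\{e^{v/2}=\epsilon\}$, with $\epsilon=\pm1$, we have $s(v-b_i)=-\epsilon\, s(b_i)$. The function $F_B/F_C$ equals $-1$ on both of these hypertori. Hence $N$ is even and $\gamma=-1$.

By Proposition 4.2.4, the elements $v,b_1,\dots,b_N$ define lists $L_1,L_2,L_3$ as in Definition 4.3.2. By Lemma 4.3.4, the triple $(F_A,F_B,F_C)$ is proportional to the triple of the products $\prod_{m\in L_j}s(m)$, up to signs and a common monomial factor.

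It remains to check the two conditions of Definition 4.3.2. Condition 2 follows from Lemma 2.3.1. Condition 1 is already known for $L_2$ and $L_3$. An entry $m$ of $L_1$ is non-zero because $F_A\neq0$. If it is not constant, then all components of $\{e^m=1\}$ belong to $\mathcal A$. By Remark 2.1.2, $\pi(m)$ is primitive, and so $m=\pm m_H$ for some $H\in\mathcal A$. $\square$

## 5. Description of the resonance variety

### 5.1. Arbitrary arrangements

**Theorem 5.1.1.** *Let $\mathcal A$ be any toric arrangement. Every non-local component of $\mathcal R^1(\mathcal A)$ has dimension two or three. Those of dimension three are exactly the subspaces*
$$\Big\langle\operatorname{dlog}\frac{G_i(x,y)}{G_j(x,y)}\ :\ 1\le i<j\le4\Big\rangle,$$
*where $x,y$ are monomials with independent characters such that $\bigcup\mathcal A$ contains the zero set of $(1-x^2)(1-y^2)(x-y)(1-xy)$.*

*Proof.* By Propositions 2.2.2 and 3.3.1, every non-local component of dimension at least three has this form.

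Conversely, such a subspace is three-dimensional, and the product vanishes on it. So it lies in a component. That component is not local, because the forms have poles along non-parallel hypertori. It therefore has dimension at most three, and equals the given subspace. $\square$

The *corank* of a group is the largest rank of a free quotient.

**Corollary 5.1.2.** *For every toric arrangement $\mathcal A$, the corank of $\pi_1(M)$ is $p(\mathcal A)+1$.*

*Proof.* The claim is clear if $\mathcal A$ is empty, so assume that $p(\mathcal A)\ge1$.

A local pencil is a surjective submersion with connected fibres, so it is surjective on fundamental groups. Hence $\pi_1(M)$ has a free quotient of rank $p(\mathcal A)+1$.

Conversely, a free quotient of rank $r\ge2$ gives an $r$-dimensional subspace of $H^1(M;\mathbb C)$ on which the product vanishes. This subspace lies in a component. Local components and two-dimensional components have dimension at most $p(\mathcal A)+1$. If there is a non-local component of dimension three, then $\mathcal A$ contains the parallel hypertori that make up $\{x^2=1\}$, so $p(\mathcal A)+1\ge3$. In all cases $r\le p(\mathcal A)+1$. $\square$

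For the arrangements studied in [CL26] one has $p=2k+2$, in the notation used there. We recover the corank $2k+3$ found in that paper.

### 5.2. Torsion-free arrangements

**Theorem 5.2.1.** *Let $\mathcal A$ be a torsion-free toric arrangement, for instance a centered one. The components of $\mathcal R^1(\mathcal A)$ are exactly:*

1. *the local components;*
2. *the subspaces of the triangles of $\mathcal A$;*
3. *the subspaces of the root patterns of $\mathcal A$.*

*In particular, every non-local component has dimension two. Its forms have poles along at most twelve hypertori, whose characters span a lattice of rank at most four.*

*Proof.* By Remark 2.1.2, $\mathcal A$ cannot contain all components of a set $\{x^2=1\}$ with $x$ a non-constant monomial. By Theorem 5.1.1, all non-local components are therefore two-dimensional. By Proposition 4.3.5, they are of the form 2 or 3.

Conversely, consider a root pattern. No non-constant element occurs, up to sign, in two different lists. Otherwise, by Remark 4.3.3, some entry would be zero or twice a non-constant entry, and both are excluded by condition 1 of Definition 4.3.2. Moreover, any two of the lists generate the same group as all three.

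It follows that the function
$$u=\prod_{m\in L_2}s(m)\Big/\prod_{m\in L_3}s(m)$$
has zeros or poles over two non-parallel hypertori. By Lemma 4.3.4, the subspace of the pattern is spanned by $\operatorname{dlog}u$ and $\operatorname{dlog}(u-1)$. So it is two-dimensional, the product vanishes on it, and it lies in no local component. It is therefore a component.

The same argument, with $u=(1-x)/(1-y)$, applies to triangles. $\square$

**Remark 5.2.2.** Torsion-freeness is needed for Corollary 4.1.3. In the pencil of §3.1, the single factor $1-xy$ of $G_4$ restricts on $\{x=y\}$ to the product $(1-x)(1+x)$ of the two factors of $G_1$. For arrangements with torsion, Theorem 5.1.1 and Corollary 5.1.2 still apply, but we do not have a list of the two-dimensional non-local components.

**Example 5.2.3.** Roots are primitive vectors of the root lattice. So Theorem 5.2.1 applies to the centered arrangement $\{e^\alpha=1\}$ of any root system in its adjoint torus.

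Consider $G_2$. Up to sign, the short roots are $a,b,c$ with $a+b+c=0$, and the long roots are $a-b$, $b-c$ and $c-a$. There are six local components, each of dimension two.

*Triangles.* Up to signs, five triples of roots sum to zero. They are the three short roots, the three long roots, and the three triples of the form $\{a,b,a-b\}$. Each triple gives two components, coming from $(x,y)$ and from $(x^{-1},y^{-1})$.

*Patterns of type $A_3$.* These correspond to sets of four lattice points whose six differences are all roots, taken up to translation and sign. Such a set is either $\{0,a,b,c\}$ or one of the three rhombi of the form $\{0,a,-b,a-b\}$. This gives four components.

*Patterns of type $D_4$.* By the symmetry of $D_4$, any entry can serve as $v$. The short roots alone admit no such pattern, so we may take $v=a-b$. The only ways to write $v$ as a sum of two roots are $a+(-b)$ and $(c-b)+(a-c)$. The lists $L_2$ and $L_3$ have no common entry, and $\sum b_i=2v$. Up to exchanging the two lists, this forces $L_2=(a,a,a,c-b)$. We obtain one component, which expresses the classical identity
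$$\sin^3\alpha\,\sin(\beta-\gamma)+\sin^3\beta\,\sin(\gamma-\alpha)+\sin^3\gamma\,\sin(\alpha-\beta)=0\qquad(\alpha+\beta+\gamma=0).$$

Altogether, the first resonance variety of this arrangement is a union of $6+10+4+1=21$ planes.
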